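\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{tr}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calG}{\mathcal G}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\Sc}{\Sigma_{\textup{cont}}}
\newcommand{\Ss}{\Sigma_{\textup{samp}}}
\newcommand{\Nyq}{\calM_{\textup{Nyq}}}
\newcommand{\AB}{[A\;\,B]}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\oprocend}{\unskip\hfill$\bullet$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}

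\title{Sampling works without derivatives: Sharp informativity conditions
for stabilization in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies when finitely many samples of the state suffice to
stabilize an unknown continuous-time linear system subject to noise of
bounded energy. We use no derivative measurements, no regularity of the
noise, and no norm bound on the system matrices. Every system compatible
with the samples is shown either to lie in an explicit ellipsoid or to have
spectral radius at least $(2\pi-o(1))/\delta$, where $\delta$ is the
stepsize. Once the second alternative is excluded, one linear matrix
inequality (LMI) is sufficient for informativity, and necessary up to a
margin that vanishes with $\delta$. As a result, sufficiently exciting
continuous-time data are informative if and only if their fine enough
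samples are. The constant $2\pi$ and the leading constant of the sufficient
margin are optimal. We also give a sequence of LMIs that is exact at a fixed
stepsize, and prove that no single LMI algebraic in the data can be exact.
\end{abstract}

\section{Introduction}

Direct data-driven methods design a controller from a recorded experiment
and certify it for every model that could have produced the record. When
the plant evolves in continuous time and the record consists of samples, the
certificate has to account for everything that may have happened between
them. This intersample behavior depends on the unknown system matrices, so
bounding it appears to require the very model that one is trying to do
without. We show that the samples themselves supply the bound, and we
determine how much prior knowledge remains indispensable.

\emph{Literature review:} The informativity approach~\cite{vW20,vW23} asks
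whether one controller works for all systems compatible with the data. Our
starting point is the work of Eising and Cort\'es~\cite{EC}, who
characterize this property for continuous-time trajectories on $[0,T]$ with
noise $w$ of bounded energy. Their main result on sampled
data~\cite[Thm.~IV.8]{EC} is a sufficient LMI condition with margin
$\frac12\delta TL$. It requires samples of the state derivative, and it
requires $ww^\top$ to be $L$-Lipschitz (``square Lipschitz noise'') or to have
total variation at most $\frac12LT$. Necessary conditions and the estimation
of the derivative are left open there. Derivatives can be avoided by means
of integrals~\cite{DPT}, orthogonal polynomials~\cite{RvWC}, linear
functionals~\cite{Ohta}, filters~\cite{Bosso}, or synthesis
operators~\cite{Wak1}, all of which process the continuous-time trajectory.
For samples alone, Berberich et al.~\cite[App.~A]{Ber} bound the error of
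Euler differences using known norm bounds on both system matrices, and ask
whether this assumption can be relaxed. Wakaiki~\cite{Wak2} bounds the error
of reconstructing signals from noisy samples and treats it as measurement
noise, which yields sufficient conditions on the samples. We are not aware
of earlier necessary conditions on noisy state samples, or of optimal
margins. Among our tools, trapezoidal regression is classical in
identification~\cite{UR}, Wirtinger's inequality is standard in sampled-data
control~\cite{LF}, and the weighted suprema in our key proof follow the
adapted norms of~\cite{RS}. Aliasing as an obstacle to exact identification
is studied in~\cite{Yue,Zeng}.

\emph{Statement of contributions:} We keep the energy bound of~\cite{EC} and
remove both the derivative samples and the regularity of the noise. We
assume instead that the input is known and sufficiently exciting, and that
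the plant has no eigenvalue of modulus close to $2\pi/\delta$ or larger. For
held inputs the usual Nyquist condition is enough, and in the setting
of~\cite{EC} the assumption can be verified from the data. Our main result,
Theorem~\ref{thm:main}, gives a sufficient and a necessary condition in terms
of one LMI, with margins computed from the samples.
Theorem~\ref{thm:equiv} deduces that nothing is lost in the limit of fine
sampling, for any square-integrable noise. We then ask whether an exact LMI
test without prior knowledge exists, and answer in the negative. The spectral
assumption cannot be dropped and its constant is optimal
(Theorem~\ref{thm:alias}), the sufficient margin cannot be reduced by any
constant factor (Theorem~\ref{thm:margin}), and informativity is not a
semialgebraic property of the data (Theorem~\ref{thm:nonalg}). Finally,
Theorem~\ref{thm:exact} gives necessary and sufficient conditions at a fixed
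stepsize through a sequence of LMIs, whose size is exponential in the number
of unknown parameters.

\section{Problem formulation}\label{sec:problem}

Consider\footnote{We write $\norm{\cdot}$ for the Euclidean norm and its
induced norm, $\norm{\cdot}_2$ for the $\calL_2$ norm on $[0,T]$, $\rho(A)$
for the spectral radius, and $e_i$ for the unit vectors. For square $M$,
$\He(M)=M+M^\top$, and for $M\geq0$, $|v|_M=(v^*Mv)^{1/2}$. The Gram matrix of
a signal $g$ is $\calG(g)=\int_0^Tg(t)g(t)^\top dt$, so that
$\norm{v^\top g}_2=|v|_{\calG(g)}$. We stack vectors and matrices as
$(a;b)$.} the system
\begin{equation}\label{eq:system}
\dot x(t)=A_sx(t)+B_su(t)+w(t),\qquad t\in[0,T],
\end{equation}
with state $x(t)\in\R^n$, input $u(t)\in\R^m$, and unknown matrices
$A_s,B_s$. For a given $Q\geq0$, the noise model is that of~\cite{EC},
\[
\Delta=\{w\in\calL_2\mid \calG(w)\leq Q\}.
\]

\begin{assumption}[Measurements]\label{ass:meas}
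The state $x$ is absolutely continuous, $u\in\calL_2$, $w\in\Delta$,
and~\eqref{eq:system} holds almost everywhere.
\end{assumption}

This assumption is in force throughout. The systems compatible with the whole
trajectory form the set $\Sc=\{(A,B)\mid\dot x-Ax-Bu\in\Delta\}$. Now let
$N=T/\delta$ be an integer and $t_k=k\delta$. We only have access to the
\emph{samples} $x_k=x(t_k)$, $k=0,\dots,N$, and to the input that was
applied. The input is \emph{held} if it equals a constant $u_k$ on each
$[t_k,t_{k+1})$. An absolutely continuous $\xi$ \emph{explains the samples}
for $(A,B)$ if $\xi(t_k)=x_k$ for all $k$ and $\dot\xi-A\xi-Bu\in\Delta$. The
systems compatible with the samples are then exactly those in
\[
\Ss=\{(A,B)\mid\text{some $\xi$ explains the samples for }(A,B)\}\supseteq\Sc.
\]
Prior knowledge is expressed by a model class, such as
\[
\calM_r=\{(A,B)\mid\rho(A)\leq r\},\qquad
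\Nyq=\{(A,B)\mid|\operatorname{Im}\lambda|\leq\pi/\delta
\text{ for all eigenvalues $\lambda$ of }A\}.
\]
Neither class bounds $\norm{B}$, nor $\norm{A}$ if $n\geq2$.

\begin{definition}[Informativity for quadratic stabilization]
A pair $(K,P)$ with $P>0$ \emph{stabilizes} a set of systems if each of its
elements satisfies
\begin{equation}\label{eq:lyap}
\He\big((A+BK)P\big)<0.
\end{equation}
The data $(x,u)$ are \emph{informative} if some pair stabilizes $\Sc$. The
samples are \emph{informative within} $\calM$ if some pair stabilizes
$\Ss\cap\calM$.
\end{definition}

We have two objectives: to test the informativity of the samples, and to
relate it to that of $(x,u)$. We rely on the matrix
S-lemma~\cite[Cor.~4.13]{vW23}, in the form used
in~\cite[Thms.~III.1 and~III.6]{EC}. Let
\[
M(K,P,R)=-\begin{bmatrix}R&P&PK^\top\\P&0&0\\KP&0&0\end{bmatrix}.
\]

\begin{lemma}[Matrix S-lemma]\label{lem:S}
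Let $g_1,g_2\in\calL_2$ take values in $\R^n$ and $\R^{n+m}$, and suppose that
$\{(A,B)\mid\calG(g_1-\AB g_2)\leq R\}$ is nonempty. Some pair stabilizes this
set if and only if there exist $K$, $P>0$, and $\beta>0$ with
$M(K,P,R+\beta I_n)+\calG\big((g_1;-g_2)\big)\geq0$.
\end{lemma}

\section{Data informativity with state samples}\label{sec:main}

The set $\Ss$ is defined through matrix exponentials and can be unbounded and
disconnected. Here we show that its relevant part lies between two nearby
ellipsoids.

\subsection{Averaged data}

Let $\Pi$ replace a signal by its mean on each $[t_k,t_{k+1})$. This is an
orthogonal projection in $\calL_2$, and we put $\Pi^\perp=I-\Pi$. Let $\hat x$
be the piecewise linear interpolant of the samples, and define
\[
y=\dot{\hat x},\qquad \bar x=\Pi\hat x,\qquad \bar u=\Pi u,\qquad
\zeta=(\bar x;\bar u),\qquad\tilde\zeta=\Pi^\perp(\hat x;u).
\]
On the $k$th interval, $y=(x_{k+1}-x_k)/\delta$ and
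$\bar x=(x_k+x_{k+1})/2$. For symmetric $R$, let
\[
\calZ(R)=\{(A,B)\mid\calG(y-\AB\zeta)\leq R\}.
\]
Suppose that $\Phi=\calG(\zeta)>0$, and let
$S=\Phi_{11}-\Phi_{12}\Phi_{22}^{-1}\Phi_{21}>0$ be its $n\times n$ Schur
complement. Then
\begin{equation}\label{eq:schur}
|v|_S=\min_b\norm{v^\top\bar x+b^\top\bar u}_2,
\qquad\text{and hence}\qquad |A^\top v|_S\leq\norm{v^\top\AB\zeta}_2 .
\end{equation}
Let $d,q,h\geq0$ be the smallest numbers such that
\begin{equation}\label{eq:dqh}
\calG(y)\leq d^2S,\qquad Q\leq q^2S,\qquad\calG(\tilde\zeta)\leq h^2\Phi .
\end{equation}
They measure the speed of the data, the size of the noise, and the
intersample variation of the regressors. For a held input,
$\calG(\tilde\zeta)=\diag(\frac{\delta^2}{12}\calG(y),0)$, so that
$h\leq\delta d/\sqrt{12}$. For $0\leq a<2\pi/\delta$, define
\[
\eta(a)=\frac{q+ha}{1-\delta a/(2\pi)},\qquad
\varphi(a)=d+q+\frac{\delta}{\sqrt{12}}\,a\,\eta(a).
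\]

\begin{assumption}[Excitation and resolution]\label{ass:res}
We have $\Phi>0$, and $\varphi(a)<a$ for some $a\in(0,2\pi/\delta)$.
\end{assumption}

This can be checked from the data. Since $\varphi$ is convex, the set on which
$\varphi(a)<a$ is an interval $(a_-,a_+)$. Its endpoints are the roots of
\[
\Big(\frac{\delta}{2\pi}+\frac{\delta h}{\sqrt{12}}\Big)a^2
-\Big(1+\frac{\delta(d+q)}{2\pi}-\frac{\delta q}{\sqrt{12}}\Big)a+d+q=0,
\]
and $a_-=\varphi(a_-)\geq d+q$. Our two margins are
\begin{equation}\label{eq:margins}
\beta_+=(a_--d)^2-q^2,\qquad\beta_-=h^2(d+q)^2 .
\end{equation}

\begin{lemma}[Behavior for small stepsizes]\label{lem:small}
Let $\delta\to0$ along data with $\Phi>0$, with $d$ and $q$ bounded, and with
$h\to0$. Then Assumption~\ref{ass:res} eventually holds, $\delta a_+\to2\pi$,
$a_-=d+q+O(\delta)$, $\beta_+=O(\delta)$, and $\beta_-\to0$. For held inputs,
\begin{equation}\label{eq:expansion}
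\beta_+=\frac{\delta}{\sqrt3}\,q^2(d+q)+O(\delta^2),\qquad\beta_-=O(\delta^2).
\end{equation}
\end{lemma}
\begin{proof}
For fixed $\theta\in(0,2\pi)$ we have $\varphi(\theta/\delta)=o(1/\delta)$, and
also $\varphi(d+q+1)=d+q+O(\delta)$. Thus both $\theta/\delta$ and $d+q+1$
eventually lie in $(a_-,a_+)$. The remaining claims follow from
$a_--d-q=\delta a_-\eta(a_-)/\sqrt{12}$, where $\eta(a_-)=q+O(\delta)$ for held
inputs.
\end{proof}

\subsection{A dichotomy for the set of compatible systems}

We begin with two estimates for signals that vanish at the sampling instants.

\begin{lemma}[Intersample inequalities]\label{lem:wirt}
Let $z$ be scalar and absolutely continuous, with $\dot z\in\calL_2$ and
$z(t_k)=0$ for all $k$. Then
\[
\norm{\Pi z}_2\leq\frac{\delta}{\sqrt{12}}\norm{\dot z}_2,\qquad
\norm{\Pi^\perp z}_2\leq\frac{\delta}{2\pi}\norm{\dot z}_2 .
\]
\end{lemma}
\begin{proof}
On an interval with midpoint $\tau_k$ we have
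$\int z\,dt=-\int(t-\tau_k)\dot z\,dt$ and $\int(t-\tau_k)^2dt=\delta^3/12$. The
first bound follows from the Cauchy--Schwarz inequality. The second is
Wirtinger's inequality on each interval, which applies because
$\Pi^\perp z$ has zero mean and equal values at both ends.
\end{proof}

The deviation of a trajectory from $\hat x$ is controlled by the size of
$(A,B)$, and the size of $(A,B)$ is controlled by the data once that deviation
is known. The next result shows that a spectral bound suffices to break this
circle.

\begin{theorem}[Dichotomy]\label{thm:dich}
Under Assumption~\ref{ass:res}, every $(A,B)\in\Ss$ satisfies either
$\rho(A)\geq a_+$, or else
\begin{equation}\label{eq:slow}
\rho(A)\leq a_-,\qquad \AB\,\Phi\,\AB^\top\leq a_-^2S,\qquad
(A,B)\in\calZ(Q+\beta_+S).
\end{equation}
\end{theorem}
\begin{proof}
Suppose $\rho(A)<a_+$. Let $\xi$ explain the samples with noise
$w\in\Delta$, and put $z=\xi-\hat x$. Then $z(t_k)=0$, $\Pi\dot\xi=y$, and
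$\Pi^\perp\dot\xi=\dot z$. Projecting $\dot\xi=A\xi+Bu+w$ gives
\begin{equation}\label{eq:split}
y-\AB\zeta=\Pi w+A\Pi z,\qquad
\dot z=\AB\tilde\zeta+\Pi^\perp w+A\Pi^\perp z .
\end{equation}
Define the seminorms $\alpha(v)=\norm{v^\top\AB\zeta}_2$ and
$\nu(v)=\norm{v^\top\dot z}_2$ on $\R^n$. By~\eqref{eq:dqh}, \eqref{eq:split},
and Lemma~\ref{lem:wirt}, for all $v$,
\begin{align}
\alpha(v)&\leq(d+q)|v|_S+\tfrac{\delta}{\sqrt{12}}\,\nu(A^\top v),\label{eq:alpha}\\
\nu(v)&\leq q|v|_S+h\,\alpha(v)+\tfrac{\delta}{2\pi}\,\nu(A^\top v).\label{eq:nu}
\end{align}
Fix $v\neq0$ and $a$ with $\max\{a_-,\rho(A)\}<a<a_+$. The vectors
$v_j=a^{-j}(A^\top)^jv$ tend to zero, so the numbers
\[
C_\alpha=\sup_{j\geq0}\alpha(v_j)/a,\qquad C_\nu=\sup_{j\geq0}\nu(v_j),\qquad
C=\max\{|v|_S,C_\alpha\}>0
\]
are finite. By~\eqref{eq:schur}, $|v_{j+1}|_S\leq\alpha(v_j)/a$, and therefore
$|v_j|_S\leq C$ for all $j$. Also $\nu(A^\top v_j)=a\nu(v_{j+1})\leq aC_\nu$.
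Applying~\eqref{eq:nu} to every $v_j$ gives
$C_\nu\leq(q+ha)C+\frac{\delta a}{2\pi}C_\nu$, that is, $C_\nu\leq\eta(a)C$.
Applying~\eqref{eq:alpha} to every $v_j$ then gives
\[
aC_\alpha\leq\varphi(a)C<aC .
\]
Hence $C_\alpha<C$, which forces $C=|v|_S$. We have shown that, for all $v$,
\begin{equation}\label{eq:cone}
|A^\top v|_S\leq\alpha(v)\leq\varphi(a)|v|_S,\qquad\nu(v)\leq\eta(a)|v|_S .
\end{equation}
In particular $\rho(A)\leq\varphi(a)$. If $\rho(A)>a_-$, letting
$a\downarrow\rho(A)$ yields $\rho(A)\leq\varphi(\rho(A))<\rho(A)$, which is
impossible. Thus $\rho(A)\leq a_-$, and letting $a\downarrow a_-$ shows
that~\eqref{eq:cone} holds with $a=a_-$. This proves the first two claims
in~\eqref{eq:slow}. Finally, by~\eqref{eq:split}, Lemma~\ref{lem:wirt},
and~\eqref{eq:cone},
\[
\norm{v^\top(y-\AB\zeta)}_2\leq|v|_Q+\tfrac{\delta}{\sqrt{12}}\,\nu(A^\top v)
\leq|v|_Q+\varepsilon|v|_S,\qquad
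\varepsilon=\tfrac{\delta}{\sqrt{12}}\,\eta(a_-)a_-=a_--d-q .
\]
Squaring, and using $|v|_Q\leq q|v|_S$ and
$2q\varepsilon+\varepsilon^2=\beta_+$, proves the last claim.
\end{proof}

\subsection{Conditions for informativity}

Consider the inequality
\begin{equation}\label{eq:LMI}
M(K,P,Q+\beta S)+\calG\big((y;-\zeta)\big)\geq0 .
\end{equation}
It is an LMI in $P$, $KP$, and $\beta$, of the same size $2n+m$ as the one
in~\cite{EC}.

\begin{theorem}[Sufficient and necessary conditions for state samples]\label{thm:main}
Let Assumption~\ref{ass:res} hold and let $a_-\leq r<a_+$. Then
$\Ss\cap\calM_r$ does not depend on $r$, and
\begin{equation}\label{eq:sandwich}
\calZ(Q-\beta_-S)\subseteq\Ss\cap\calM_r\subseteq\calZ(Q+\beta_+S).
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] If~\eqref{eq:LMI} holds with $P>0$ and $\beta>\beta_+$, then $(K,P)$
stabilizes $\Ss\cap\calM_r$.
\item[(ii)] If the samples are informative within $\calM_r$ and
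$\calZ(Q-\beta_-S)\neq\emptyset$, then~\eqref{eq:LMI} has a solution with $P>0$
and $\beta>-\beta_-$.
\end{enumerate}
\end{theorem}
\begin{proof}
Independence of $r$ and the right inclusion follow from
Theorem~\ref{thm:dich}. For the left inclusion, let
$(A,B)\in\calZ(Q-\beta_-S)$ and put $e=y-\AB\zeta$. By~\eqref{eq:schur} and the
triangle inequality,
\begin{equation}\label{eq:dq}
|A^\top v|_S\leq\norm{v^\top\AB\zeta}_2\leq(d+q)|v|_S ,
\end{equation}
so $\rho(A)\leq d+q\leq r$. The noise associated with $\xi=\hat x$ is
$e-\AB\tilde\zeta$. Its two terms lie in the ranges of $\Pi$ and $\Pi^\perp$, so
its Gram matrix is
\[
\calG(e)+\AB\,\calG(\tilde\zeta)\,\AB^\top\leq Q-\beta_-S+h^2(d+q)^2S=Q .
\]
Thus $\hat x$ explains the samples for $(A,B)$.

To prove (i), multiply~\eqref{eq:LMI} by $[I_n\;\,A\;\,B]$ on the left and by
its transpose on the right. For $(A,B)\in\calZ(Q+\beta_+S)$ this gives
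\[
\He\big((A+BK)P\big)\leq\calG(y-\AB\zeta)-Q-\beta S\leq-(\beta-\beta_+)S<0 .
\]
Under the hypotheses of (ii), some pair stabilizes $\calZ(Q-\beta_-S)$. The
claim follows from Lemma~\ref{lem:S} and $I_n\geq S/\norm{S}$.
\end{proof}

The set $\calZ(Q-\beta_-S)$ is nonempty precisely when it contains the
least-squares estimate, so this hypothesis can also be checked from the data.

\begin{remark}[Other control objectives]
The inclusions~\eqref{eq:sandwich} make no reference to stabilization. Any
design that is robust over $\calZ(Q+\beta_+S)$, such as an $\mathcal H_2$ or
$\mathcal H_\infty$ design, is valid for all of $\Ss\cap\calM_r$.\oprocend
\end{remark}

\section{Linking informativity of trajectories and of state samples}\label{sec:link}

\subsection{Equivalence under fine sampling}

Point samples of $\dot x$ need not reflect the energy of the
noise~\cite[Ex.~III.7]{EC}. In contrast, $y=\Pi\dot x$ converges to $\dot x$ in
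$\calL_2$ for every admissible noise signal. This settles our second objective.

\begin{theorem}[Equivalence of the two notions]\label{thm:equiv}
Suppose that $\calG\big((x;u)\big)>0$, and fix $\theta\in(0,2\pi)$. The
following are equivalent:
\begin{enumerate}
\item[(i)] The data $(x,u)$ are informative.
\item[(ii)] For all small enough $\delta$, Assumption~\ref{ass:res} holds
and~\eqref{eq:LMI} has a solution with $P>0$ and $\beta>\beta_+$.
\item[(iii)] For all small enough $\delta$, the samples are informative within
$\calM_{\theta/\delta}$.
\end{enumerate}
\end{theorem}
\begin{proof}
As $\delta\to0$, $\Pi g\to g$ for every $g\in\calL_2$, and $\hat x\to x$
uniformly. Hence $y\to\dot x$, $\zeta\to(x;u)$, and $\tilde\zeta\to0$ in
$\calL_2$. It follows that $\Phi$ and $S$ have positive definite limits, that
$d$ and $q$ are bounded, and that $h\to0$. By Lemma~\ref{lem:small},
Assumption~\ref{ass:res} eventually holds with $\theta/\delta\in(a_-,a_+)$, and
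$\beta_+\to0$.

Assume (i). Lemma~\ref{lem:S} gives $K$, $P>0$, and $\beta_0>0$ with
$M(K,P,Q+\beta_0I_n)+\calG\big((\dot x;-x;-u)\big)\geq0$. The lower right block
$\calG\big((x;u)\big)$ is positive definite. By a Schur complement, the
inequality therefore becomes strict when $\beta_0$ is halved. By continuity,
\eqref{eq:LMI} holds for all small $\delta$ with the same $(K,P)$ and a fixed
$\beta>0$. This proves (ii). Theorem~\ref{thm:main} shows that (ii) implies
(iii). Finally, $\Sc$ is bounded, so $\Sc\subseteq\Ss\cap\calM_{\theta/\delta}$
for small $\delta$, and (iii) implies (i).
\end{proof}

\subsection{Verifying the assumptions of Theorem~\ref{thm:main}}

For held inputs, the data rule out fast real modes by themselves, and only the
frequencies of the plant have to be limited.

\begin{corollary}[Held inputs and the Nyquist condition]\label{cor:nyq}
Let the input be held, $\Phi>0$, and $\delta(d+q)\leq1$. Then
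Assumption~\ref{ass:res} holds, $a_-<2/\delta<a_+$, and
$\Ss\cap\Nyq=\Ss\cap\calM_{2/\delta}$. Hence Theorem~\ref{thm:main} holds with
$\Nyq$ in place of $\calM_r$.
\end{corollary}
\begin{proof}
Since $2h\leq\delta d$, we have
$\delta\varphi(2/\delta)\leq\delta(d+q)\big(1+\frac{1}{\sqrt3(1-1/\pi)}\big)<2$.
Clearly $\calM_{2/\delta}\subseteq\Nyq$. Conversely, let
$(A,B)\in\Ss\cap\Nyq$ and $A^\top v=\lambda v$ with
$0\neq v\in\mathbb C^n$. Write $\lambda\delta=\sigma+i\vartheta$, so that
$|\vartheta|\leq\pi$. If $\xi$ explains the samples with noise $w$, then
$\psi=v^\top\xi$ satisfies $\dot\psi=\lambda\psi+v^\top Bu+v^\top w$. Multiply
by $e^{-\lambda(t-\tau_k)}$, with $\tau_k$ the midpoint of the $k$th interval,
and integrate over that interval. On it we obtain
\[
\delta\cosh(\tfrac{\lambda\delta}2)\,v^\top y
-2\sinh(\tfrac{\lambda\delta}2)\,v^\top\bar x-b^\top\bar u
=\int_{t_k}^{t_{k+1}}e^{-\lambda(t-\tau_k)}v^\top w\,dt ,
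\]
where $b\in\mathbb C^m$ does not depend on $k$. By the Cauchy--Schwarz
inequality, the right-hand side, viewed as a piecewise constant signal, has
$\calL_2$ norm at most $\delta(\sinh\sigma/\sigma)^{1/2}|v|_Q$. Both
$(\sinh\sigma/\sigma)^{1/2}$ and $|\cosh(\lambda\delta/2)|$ are at most
$\cosh(\sigma/2)$. Relations~\eqref{eq:schur} and~\eqref{eq:dqh} extend to
complex vectors, and give
\[
2|\sinh(\lambda\delta/2)|\leq\delta(d+q)\cosh(\sigma/2)\leq\cosh(\sigma/2).
\]
As $|\sinh(\lambda\delta/2)|^2=\cosh^2(\sigma/2)-\cos^2(\vartheta/2)$, we get
$\cos^2(\vartheta/2)\geq\frac34\cosh^2(\sigma/2)$. Thus $|\sigma|\leq\ln3$ and
$|\vartheta|\leq\pi/3$, so that $|\lambda|\delta<2$.
\end{proof}

In the setting of~\cite{EC}, no spectral assumption has to be made. Suppose
that $\dot x$ is sampled as well. Define $d',q'$ in the same way as $d,q$,
after replacing $y,\bar x,\bar u$ by the held point samples of $\dot x,x,u$,
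and $Q$ by $Q+\frac12\delta TLI_n$. We assume that the corresponding matrix
$\Phi$ is positive definite.

\begin{corollary}[A margin independent of the noise regularity]\label{cor:EC}
Let Assumption~\ref{ass:res} hold and $d'+q'<a_+$. If~\eqref{eq:LMI} holds with
$P>0$ and $\beta>\beta_+$, then~\eqref{eq:lyap} holds for every $(A,B)\in\Sc$
whose noise $w=\dot x-Ax-Bu$ is such that $ww^\top$ is $L$-Lipschitz or has total
variation at most $\frac12LT$.
\end{corollary}
\begin{proof}
By~\cite[Cor.~IV.7]{EC}, such a noise satisfies
$\delta\sum_{k<N}w(t_k)w(t_k)^\top\leq Q+\frac12\delta TLI_n$. The argument
of~\eqref{eq:dq}, applied to the point samples, gives $\rho(A)\leq d'+q'$. Now
use Theorem~\ref{thm:main} with $r=\max\{a_-,d'+q'\}$.
\end{proof}

\begin{remark}[Comparison with the square Lipschitz test]
Corollary~\ref{cor:EC} has the same conclusion as~\cite[Thm.~IV.8]{EC}, but
its margin does not involve $L$. If the Gram matrices of the point samples
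stay close to those of the trajectory, then $d'+q'=O(1+\sqrt{\delta TL})$. The
constant $L$ then restricts the stepsize only to order $(TL)^{-1/3}$, whereas
the margin $\frac12\delta TL$ restricts it to order $(TL)^{-1}$. The two tests
use different measurements, and we do not claim that ours succeeds on every
data set on which the earlier one does.\oprocend
\end{remark}

\section{Limits of informativity tests for state samples}\label{sec:limits}

One would ideally like an exact LMI test that needs no prior knowledge.
Theorem~\ref{thm:main} falls short of this in its spectral assumption and in
its margins. Here we show that such a test does not exist, and give an exact
test of a different form.

\subsection{The spectral assumption cannot be removed}

The next result applies even to perfect samples of plants that do not
oscillate.

\begin{theorem}[No informativity without prior knowledge]\label{thm:alias}
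Let $n\geq2$ and $Q>0$. Suppose that the input is held, that the samples are
generated with $w=0$, and that $A_s$ is invertible and diagonalizable over
$\mathbb C$. Then, whatever the stepsize, no pair stabilizes $\Ss$. If $A_s$
has at least two real eigenvalues, the samples are not informative within
$\calM_r$ for any $r\geq(\rho(A_s)^2+4\pi^2/\delta^2)^{1/2}$.
\end{theorem}
\begin{proof}
Let $\omega=2\pi/\delta$, $E=[e_1\;\,e_2]\in\R^{n\times2}$, and
\[
J_\gamma=\begin{bmatrix}0&-\gamma\\1/\gamma&0\end{bmatrix},\qquad\text{so that}\qquad
e^{\tau J_\gamma}=(\cos\tau)I_2+(\sin\tau)J_\gamma .
\]
After a change of coordinates, $A_s=\diag(\Lambda_s,A_2)$ and
$B_s=(\Lambda_s\Gamma_s;B_2)$. Here $\Lambda_s=\diag(\lambda_1,\lambda_2)$ if
there are two real eigenvalues, and $\Lambda_s=\sigma I_2+\omega_0J_1$
otherwise. Consider systems $A=\diag(\Lambda,A_2)$, $B=(\Lambda\Gamma;B_2)$.
Such a system reproduces the samples with noise $Ew$ provided that, for all
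$k$,
\begin{equation}\label{eq:mismatch}
\int_0^\delta e^{\Lambda\tau}w(t_{k+1}-\tau)\,d\tau=p_k
:=E^\top x_{k+1}+\Gamma u_k-e^{\Lambda\delta}(E^\top x_k+\Gamma u_k).
\end{equation}
Since $Q>0$, it belongs to $\Ss$ if $\norm{w}_2$ is small. Suppose that $(K,P)$
stabilizes all compatible systems constructed below.
Multiplying~\eqref{eq:lyap} by $E^\top$ and $E$ gives
\begin{equation}\label{eq:H}
\He(\Lambda H_\Gamma)<0,\qquad H_\Gamma=(E^\top+\Gamma K)PE .
\end{equation}
We claim that $\He(e_2e_1^\top H_\Gamma)=0$ for all $\Gamma$ near $\Gamma_s$.

In the real case, take $\Lambda=\lambda_1I_2+\omega J_\gamma$. Then
$e^{\Lambda\delta}=e^{\lambda_1\delta}I_2$. Hence $p_k=(p_k^{(1)};p_k^{(2)})$ does
not depend on $\gamma$, and $p_k^{(1)}\to0$ as $\Gamma\to\Gamma_s$.
Equation~\eqref{eq:mismatch} is solved by
\[
w(t_{k+1}-\tau)=\tfrac2\delta e^{-\lambda_1\tau}
\big(p_k^{(1)}\cos\omega\tau+\gamma p_k^{(2)}\sin\omega\tau\big)e_1 ,
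\]
which is small for $\Gamma$ near $\Gamma_s$ and $\gamma\neq0$ near $0$.
Multiplying~\eqref{eq:H} by $|\gamma|$ and letting $\gamma\to0$ from both sides
proves the claim. These systems satisfy $\rho(A)^2\leq\rho(A_s)^2+\omega^2$.

In the other case, take $\Lambda=\sigma I_2+(\omega_0+\ell\omega)J_\gamma$ with
$\ell\in\Z$. Then $p_k$ does not depend on $\ell$ and tends to zero as
$(\gamma,\Gamma)\to(1,\Gamma_s)$. The solution
$w(t_{k+1}-\tau)=e^{-\Lambda\tau}p_k/\delta$ is therefore small uniformly in
$\ell$. Letting $\ell\to\pm\infty$ in~\eqref{eq:H} gives
$\He(J_\gamma H_\Gamma)=0$ for all $\gamma$ near $1$. The claim follows, because
$e_2e_1^\top$ is a linear combination of two such matrices $J_\gamma$.

The claim says that the first row of $H_\Gamma$ vanishes. In particular,
$P_{11}+e_1^\top\Gamma KPe_1=0$ on an open set of matrices $\Gamma$. This forces
$KPe_1=0$ and $P_{11}=0$, contradicting $P>0$.
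\end{proof}

Consequently, Theorem~\ref{thm:equiv} is false for every $\theta>2\pi$. Indeed,
take a controllable plant with $n\geq2$ distinct nonzero real eigenvalues, and a
noise-free experiment with a held input and $\calG\big((x;u)\big)>0$. For small
$Q>0$ the data $(x,u)$ are informative. Yet, for all fine enough subdivisions
of the hold period, the samples are not informative within
$\calM_{\theta/\delta}$.

\subsection{The margin is optimal}

Noise with zero mean on a sampling interval moves the state between the
samples, and this motion affects other states through $A$. The following
construction exploits this effect.

\begin{theorem}[Optimality of the margin]\label{thm:margin}
For every $c\in(0,1)$ there are data with $n=m=2$, a held input, and
arbitrarily small $\delta$, such that Assumption~\ref{ass:res} holds,
\eqref{eq:LMI} has a solution with $P>0$ and $\beta>c\beta_+$, and the samples are
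not informative within $\calM_{a_-}$.
\end{theorem}
\begin{proof}
Identify $\R^2$ with $\mathbb C$, so that $J=J_1$ is multiplication by $i$. Fix
$\mu>0$ and $\gamma\in(0,1)$. Let $T=2\pi$, $N\geq5$, and
$x_k=e^{it_k}+\mu e^{2it_k}$. On the interval with midpoint $\tau_k$,
\[
\bar x=\cos(\tfrac\delta2)e^{i\tau_k}+\mu\cos(\delta)e^{2i\tau_k},\qquad
y=\tfrac{2i}{\delta}\big(\sin(\tfrac\delta2)e^{i\tau_k}+\mu\sin(\delta)e^{2i\tau_k}\big).
\]
Since $\sum_ke^{ij\tau_k}=0$ for $j=1,\dots,4$, we have
$\calG(\bar x)=\sigma_x^2I_2$ and $\int y\bar x^\top dt=\omega\sigma_x^2J$ for some
$\sigma_x,\omega>0$, and $\calG(y)$ is a multiple of $I_2$. Choose the held input
$u=y-\omega J\bar x$. Then $\Phi=\diag(\sigma_x^2I_2,\sigma_u^2I_2)$,
$S=\sigma_x^2I_2$, and $d^2=\omega^2+\sigma_u^2/\sigma_x^2$. As $\delta\to0$,
\[
\sigma_x^2\to\pi(1+\mu^2),\qquad\omega\to\frac{1+2\mu^2}{1+\mu^2},\qquad
\frac{\sigma_u}{\sigma_x}\to\frac{\mu}{1+\mu^2}.
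\]
Set $Q=\sigma_u^2(1-\gamma^2\omega\delta/\sqrt3)I_2$. By Lemma~\ref{lem:small},
Assumption~\ref{ass:res} holds for small $\delta$.

We first solve the LMI. Take $P=pI_2$ and $KP=-\sigma_u^2I_2$. Since
$y=[\omega J\;\,I_2]\zeta$, a Schur complement reduces~\eqref{eq:LMI} to
$Q+\beta S\leq(\sigma_u^2-p^2/\sigma_x^2)I_2$. For small $p>0$ this is satisfied
by any given
$\beta<\beta_0:=(\sigma_u/\sigma_x)^2\gamma^2\omega\delta/\sqrt3$.
By~\eqref{eq:expansion}, the ratio $\beta_0/\beta_+$ has the same limit as
$\gamma^2\omega/(d+q)$ when $\delta\to0$. This limit exceeds $c$ if $\mu$ is
small and $\gamma$ is close to $1$.

Next we show that $(\omega J,e_2e_2^\top)\in\Ss$ for small $\delta$. Denoting
components by superscripts, let $\xi=\hat x+ze_2$, where
\[
z(t_k+s\delta)=-\frac{\gamma\delta}{\sqrt{12}}\,6s(1-s)\,u_k^{(1)},\qquad 0\leq s\leq1 .
\]
Then $\Pi z=-\gamma\delta u^{(1)}/\sqrt{12}$ and
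$\norm{\dot z}_2=\gamma\sigma_u$. The noise associated with $\xi$ is
\[
w^{(1)}=\Big(1-\frac{\gamma\omega\delta}{\sqrt{12}}\Big)u^{(1)}
+\omega\Pi^\perp(\hat x^{(2)}+z),\qquad
w^{(2)}=\dot z-\omega\Pi^\perp\hat x^{(1)} .
\]
The terms containing $\Pi^\perp$ have norm $O(\delta)$, and they and $\dot z$ are
orthogonal to $u^{(1)}$. Therefore
\[
Q-\calG(w)=\begin{bmatrix}
\sigma_u^2(\gamma-\gamma^2)\omega\delta/\sqrt3+O(\delta^2)&O(\delta)\\
O(\delta)&\sigma_u^2(1-\gamma^2)+O(\delta)\end{bmatrix},
\]
which is positive definite for small $\delta$. In the same way
$(\omega J,e_1e_1^\top)\in\Ss$, using $\xi=\hat x-ze_1$ with $u_k^{(2)}$ in place
of $u_k^{(1)}$. Both systems have $\rho(A)=\omega\leq a_-$. For the first, the
$(1,1)$ entry of $\He((A+BK)P)$ is $-2\omega P_{12}$. For the second, the $(2,2)$
entry is $2\omega P_{12}$. These cannot both be negative, so no pair stabilizes
both systems.
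\end{proof}

\subsection{Exact conditions at a fixed stepsize}

For $n=m=1$ and a held input, the Cauchy--Schwarz inequality and its equality
case show that $(A,B)\in\Ss$ if and only if
\begin{equation}\label{eq:scalar}
\sum_{k=0}^{N-1}\Big(x_{k+1}-e^{A\delta}x_k-Bu_k\int_0^\delta e^{A\tau}d\tau\Big)^2
\leq Q\int_0^\delta e^{2A\tau}d\tau .
\end{equation}
The exponentials cannot be eliminated from the resulting test.

\begin{theorem}[No exact algebraic test]\label{thm:nonalg}
Let $n=m=1$, $\delta=1$, and $N=2$. The set of samples, held inputs, and bounds
$Q$ for which some pair stabilizes $\Ss$ is not semialgebraic. Hence it is not
characterized by the feasibility of finitely many LMIs whose coefficients are
semialgebraic functions of the data.
\end{theorem}
\begin{proof}
Take $(x_0,x_1,x_2)=(0,1,\mu)$ with $\mu\geq3$, and $(u_0,u_1)=(1,0)$. With
$g(A)=\int_0^1e^{2A\tau}d\tau$, condition~\eqref{eq:scalar} reads
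\[
\mathcal E(A,B):=\frac{\big(1-B\int_0^1e^{A\tau}d\tau\big)^2+(\mu-e^A)^2}{g(A)}\leq Q .
\]
If $e^A\geq2\mu$, then $\mathcal E\geq A/2$. If $e^A\leq2\mu$, then
$\mathcal E(A,0)\geq1/g(\ln2\mu)$. Thus $Q^*(\mu)=\min_{A\geq0}\mathcal E(A,0)$ is
attained and, evaluating at $A=\ln\mu$ for the upper bound,
\begin{equation}\label{eq:log}
\frac{2\ln2\mu}{4\mu^2-1}\leq Q^*(\mu)\leq\frac{2\ln\mu}{\mu^2-1}<1 .
\end{equation}
If $Q\geq Q^*(\mu)$, then $\Ss$ contains a system $(A,0)$ with $A\geq0$, which no
gain stabilizes. Let $Q<Q^*(\mu)$. For $A<0$ we have
$\mathcal E\geq(\mu-1)^2>Q$, and for $A\geq0$ and $B\leq0$ we have
$\mathcal E(A,B)\geq\mathcal E(A,0)>Q$. So $\Ss$ is a compact subset of
$\{A\geq0,\,B>0\}$, and any sufficiently negative gain stabilizes it. If the
set in the statement were semialgebraic, the threshold $Q^*$ would be a positive
semialgebraic function. It would then be asymptotic to a constant times a power
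of $\mu$, contradicting~\eqref{eq:log}. The last claim follows from the
Tarski--Seidenberg theorem; see~\cite{BCR} for these facts.
\end{proof}

An exact test does exist if we allow a sequence of LMIs. Let $\calM$ be a
compact class. Under the hypotheses of Theorem~\ref{thm:main} or
Corollary~\ref{cor:nyq} this costs nothing: by Theorem~\ref{thm:dich}, we may
replace $\calM_r$ or $\Nyq$ by the compact set
$\{(A,B)\mid\AB\,\Phi\,\AB^\top\leq a_-^2S\}$. Let $R$ bound $\norm{\AB}$ on
$\calM$. By Gr\"onwall's inequality, any $\xi$ that explains the samples for a
system in $\calM$ satisfies
\[
\norm{\xi(t)}\leq e^{R\delta}\Big(\max_k\norm{x_k}
+\sqrt\delta\big(R\norm{u}_2+\sqrt{\trace Q}\big)\Big).
\]
This gives an explicit $C$ with $\norm{(\xi;u)}_2\leq C$.

For $\epsilon>0$, choose a finite $\epsilon$-net of $\calM$ in the norm
$\norm{\AB}$. Let $\calK_\epsilon$ consist of those points of the net that are
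compatible with the samples under the noise bound
$Q+C\epsilon(2\norm{Q}^{1/2}+C\epsilon)I_n$. Deciding this for a given point is a
finite semidefinite program. Indeed, on each interval we may project the
components of the noise onto the span of the entries of $e^{A(t_{k+1}-t)}$,
which preserves the samples and does not increase the Gram matrix.

\begin{theorem}[Necessary and sufficient conditions at a fixed stepsize]\label{thm:exact}
Let $\calM$ be compact and let the stepsize be arbitrary. The samples are
informative within $\calM$ if and only if, for some $\epsilon>0$, there exists
$F=(P;KP)$ such that
\begin{equation}\label{eq:hier}
P>0,\qquad\norm{F}\leq1,\qquad
\He(\AB F)<-2\epsilon I_n\quad\text{for all }(A,B)\in\calK_\epsilon .
\end{equation}
In that case $(K,P)$ stabilizes $\Ss\cap\calM$, and~\eqref{eq:hier} is feasible
for all small enough $\epsilon$.
\end{theorem}
\begin{proof}
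Suppose that~\eqref{eq:hier} holds. Let $(A,B)\in\Ss\cap\calM$, with trajectory
$\xi$, and let $(A',B')$ be a point of the net within distance $\epsilon$. The
noise $w'$ associated with $\xi$ and $(A',B')$ satisfies
$\norm{v^\top w'}_2\leq|v|_Q+C\epsilon\norm{v}$, so $(A',B')\in\calK_\epsilon$.
Hence $\He(\AB F)\leq\He([A'\;\,B']F)+2\epsilon I_n<0$.

Conversely, let $(K,P)$ stabilize $\Ss\cap\calM$, and scale $P$ so that
$\norm{F}=1$. Suppose that the last inequality in~\eqref{eq:hier} fails at
$(A_j,B_j)\in\calK_{\epsilon_j}$ with $\epsilon_j\to0$, and let $w_j$ be
corresponding noise signals. Along a subsequence, $(A_j,B_j)\to(A,B)\in\calM$
and $w_j$ converges weakly in $\calL_2$ to some $w$. Weak lower semicontinuity
of the norm gives $w\in\Delta$. The variation of constants formula passes to
the limit on each interval, so $(A,B)\in\Ss$. But $\He(\AB F)$ has a nonnegative
eigenvalue, which is a contradiction.
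\end{proof}

The size of the net is exponential in $n(n+m)$. Theorem~\ref{thm:main} is
therefore the practical test, and Theorem~\ref{thm:exact} covers the cases that
it leaves undecided.

\section{Scalar system with three samples}\label{sec:example}

We revisit the example of~\cite[Sec.~V]{EC}, namely
$\dot x=-x+\frac1{10}u+w$ with $x(0)=1$, $T=1$, $Q=1$, $u\equiv1$, and
$w(t)=\min\{0,2-4t\}$. There, a stabilizing gain is certified at
$\delta=\frac1{64}$, using samples of $\dot x$ and the constant $L=16$. At the
same stepsize we find $S\approx0.068$, $d\approx4.1$, $q\approx3.8$, and
$\beta_+S\approx0.08$. Inequality~\eqref{eq:LMI} holds with $P=\frac12$, $K=2$,
and $\beta S=0.1$. Since every scalar system belongs to $\Nyq$,
Corollary~\ref{cor:nyq} certifies this gain without derivatives, without $L$,
and without prior knowledge.

The exact description~\eqref{eq:scalar} allows much coarser sampling, beyond the
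range of Assumption~\ref{ass:res}. Let $\kappa=\frac{A\delta}2\coth\frac{A\delta}2$,
with $\kappa=1$ at $A=0$. Then~\eqref{eq:scalar} can be written as
$\norm{\kappa y-A\bar x-B\bar u}_2^2\leq\kappa Q$. For $\delta=\frac12$ the samples
are $1$, $0.64588$, and $0.00497$, and to four decimals the condition reads
\[
(0.9950\kappa+0.5742A+B)^2+(0.2868\kappa-0.2488A)^2\leq\kappa,
\qquad\text{where }\kappa\geq\max\{1,|A|/4\}.
\]
If $A+2B\geq0$, the first bracket is at least $0.9950\kappa+0.0742A>0$. The
left-hand side is then at least approximately
$1.072\kappa^2+0.005\kappa A+0.067A^2$, which exceeds $1.07\kappa^2>\kappa$.
Hence $A+2B<0$ on $\Ss$, and three state samples already certify the gain
$K=2$.

\section{Conclusions}

We have shown that state samples can replace both derivative measurements and
regularity assumptions on the noise in data-driven stabilization. The key step
is a dichotomy, by which a bound on the spectrum of the plant lets the data
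control the intersample behavior. It leads to an LMI with an optimal
first-order margin, to necessary conditions, and to the equivalence of
continuous and sampled informativity under fine sampling. The spectral
assumption cannot be dropped, and no algebraic test is exact. Several questions
remain open. Our results assume exact state samples, and it would be useful to
include measurement noise as in~\cite{Wak2}. For $n\geq2$ and stepsizes that
violate Assumption~\ref{ass:res}, our exact test needs a compact model class.
Finally, we do not know whether informativity at a fixed stepsize can be
decided in polynomial time.

\end{document}
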